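\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Arithmetic replicas in products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Furstenberg and Weiss (2003) showed that every dense set of vertices of a large complete $b$-ary tree contains a replica of a given smaller tree whose levels form an arithmetic progression. The density Halpern--L\"auchli theorem of Dodos, Kanellopoulos, Karagiannis, and Tyros (2013) finds the level product of $d$ replicas in every dense subset of the level product of $d$ trees, but it gives no arithmetic information about their levels. We prove a common generalization of the two theorems: the $d$ replicas can be chosen so that their common set of levels is an arithmetic progression. We also show that every dense subset of the full Cartesian product of $d$ trees contains the Cartesian product of $d$ arithmetic replicas with the same difference.

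Following Pach, Solymosi, and Tardos, we sort replicas by the levels they occupy, handle the branching by convexity, and use Szemer\'edi's theorem only as a black box. The new step is to show that, for almost all arithmetic progressions, the count hardly changes when the points where the branches split are moved. It follows that a positive proportion of all products of arithmetic replicas lie in the given set.
\end{abstract}

\section{Introduction}

Szemer\'edi's theorem \cite{Sz75} asserts that any set of at least $\delta n$ integers between $0$ and $n-1$ contains an arithmetic progression of length $k$, once $n$ is large in terms of $k$ and $\delta$. Furstenberg \cite{Fu77} reproved it by ergodic methods, and Furstenberg and Katznelson \cite{FK78} extended it to several dimensions. Ramsey theory for trees has a starting point of its own, the partition theorem of Halpern and L\"auchli \cite{HL66} on products of trees. Each of these two lines of research has led to a density theorem for trees. We fix some terminology before stating them.

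\smallskip

Let $b\ge2$ and $\Sigma=\{0,1,\ldots,b-1\}$. The complete $b$-ary tree $T_n$ is the set of words over $\Sigma$ with fewer than $n$ letters. The {\em level} of a word $x$ is its length $|x|$. A {\em replica} of $T_k$ in $T_n$, also known as a strong subtree, is the image of a map $\varphi:T_k\to T_n$ with the following two properties.
\begin{enumerate}
\item If $\sigma\in\Sigma$ and $v\sigma\in T_k$, then the word $\varphi(v\sigma)$ begins with $\varphi(v)\sigma$.
\item Words of equal length have images of equal length.
\end{enumerate}
The $k$ levels met by a replica form its {\em signature}. A replica is {\em arithmetic} if its signature is an arithmetic progression.

The {\em level product} $S_1\otimes\cdots\otimes S_d$ of the sets $S_1,\ldots,S_d\subseteq T_n$ consists of those tuples in $S_1\times\cdots\times S_d$ whose entries all have the same level. We write $T_n^{\otimes d}$ for the level product of $d$ copies of $T_n$. The {\em weight} of a set $H\subseteq T_n^d$ is
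$$w(H)=\sum_{(x_1,\ldots,x_d)\in H}b^{-|x_1|-\cdots-|x_d|}.$$
In particular, $w(T_n^{\otimes d})=n$ and $w(T_n^d)=n^d$.

\medskip

\noindent{\bf Theorem A.} \cite{FW03} {\em Given $b$, $k$, and $\delta>0$, if $n$ is large enough, then every $H\subseteq T_n$ with $w(H)\ge\delta n$ contains an arithmetic replica of $T_k$.}

\medskip

The density version of the Halpern--L\"auchli theorem was conjectured by Laver and proved by Dodos, Kanellopoulos, and Karagiannis \cite{DKK13}. The following finite form is a consequence of a theorem of Dodos, Kanellopoulos, and Tyros.

\medskip

\noindent{\bf Theorem B.} \cite{DKT13} {\em Given $b$, $d$, $k$, and $\delta>0$, if $n$ is large enough, then every $H\subseteq T_n^{\otimes d}$ with $w(H)\ge\delta n$ contains $S_1\otimes\cdots\otimes S_d$ for some replicas $S_1,\ldots,S_d$ of $T_k$ with a common signature.}

\medskip

Can the signature in Theorem B be taken to be an arithmetic progression? (Extensions of Theorem A are among the open problems collected in the monograph \cite{DK16}.) As far as we know, this was open already for two binary trees, and even for colorings in place of dense sets. One may regard $T_n^{\otimes d}$ as a $b^d$-ary tree and apply Theorem A to it, but the resulting replica need not be a product: its first coordinates may depend on the turns taken in the other trees.

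Bulinski and Fish \cite{BF} extended Theorem A to dense subsets of the full product of trees. They find certain arithmetic product-tree configurations, and their result implies the multidimensional Szemer\'edi theorem. Fish and Skinner \cite{FS26} have recently studied product versions of a companion of Theorem A on trees with many leaves. Results on dense subsets of the full product do not apply to the level product, whose density in it tends to zero.

\smallskip

We answer the above question in the affirmative, and prove an analogous statement for full products.

\bigskip

\noindent{\bf Theorem 1.} {\em Given $b$, $d$, $k$, and $\delta>0$, if $n$ is large enough, then every $H\subseteq T_n^{\otimes d}$ with $w(H)\ge\delta n$ contains $S_1\otimes\cdots\otimes S_d$ for some arithmetic replicas $S_1,\ldots,S_d$ of $T_k$ with a common signature.}

\bigskip

\noindent{\bf Theorem 2.} {\em Given $b$, $d$, $k$, and $\delta>0$, if $n$ is large enough, then every $H\subseteq T_n^{d}$ with $w(H)\ge\delta n^d$ contains $S_1\times\cdots\times S_d$ for some arithmetic replicas $S_1,\ldots,S_d$ of $T_k$ whose signatures have the same common difference.}

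\bigskip

Theorem 1 contains Theorems A and B. For sets $H$ in which membership depends only on the levels, Theorem 2 is the multidimensional Szemer\'edi theorem.

Both results are special cases of a counting theorem. Let $\kappa$ be a map of $\{1,\ldots,d\}$ onto $\{1,\ldots,r\}$. Call a tuple $(x_1,\ldots,x_d)\in T_n^d$ {\em aligned} if $|x_i|=|x_{i'}|$ whenever $\kappa(i)=\kappa(i')$. The aligned tuples have total weight $n^r$.

\bigskip

\noindent{\bf Theorem 3.} {\em For any $b,k\ge2$, $d\ge1$, and $\delta>0$, there is a constant $c>0$ such that the following holds for all sufficiently large $n$. Let $H$ be a set of aligned tuples with $w(H)\ge\delta n^r$. Choose $a\in\{0,\ldots,n-1\}^r$ and $q\in\{1,\ldots,n\}$ uniformly at random. If each of the progressions
$$\{a_{\kappa(i)}+jq: 0\le j<k\}\qquad(1\le i\le d)$$
lies below $n$, choose replicas $S_1,\ldots,S_d$ of $T_k$ with these signatures, uniformly and independently. Then, with probability at least $c$, the progressions do lie below $n$ and every aligned tuple in $S_1\times\cdots\times S_d$ belongs to $H$.}

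\bigskip

For $r=1$ we obtain Theorem 1, and for $r=d$ we obtain Theorem 2.

\smallskip

Our starting point is the short proof of Theorem A by Pach, Solymosi, and Tardos \cite{PST12}, which separates the branching from the arithmetic. They count the signatures of the replicas in $H$, using the convexity of an exponential function at each vertex where a replica may split. This gives a replica whose depth is linear in $n$, and they apply Szemer\'edi's theorem to its signature. For $d\ge2$ there is no such replica to start from. As we show in Section 4, a dense set need not contain the level product of replicas of depth greater than $\log_bn+O(1)$.

We keep their division of labor, but count with one signature at a time. In Section 2 we introduce {\em loose replicas}, whose branches become independent at the prescribed levels but are not required to separate there. They are easy to count, and by convexity their count increases when a split is postponed. If these increases are small, loose replicas can be replaced by genuine ones. For a single split, with everything else fixed, the increase is small at most positions, because the count is bounded. In a progression, however, each level is determined by any two others, so it cannot be varied alone. This difficulty is overcome in Section 3, by a differencing argument of van der Corput type, familiar from \cite{Fu77}, and by a form of Hilbert's inequality.

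The only deep result we use is the multidimensional Szemer\'edi theorem, in the counting form that follows from it by the standard averaging argument of Varnavides \cite{Va59}. Theorem 1 needs only the case $r=1$.

\medskip

\noindent{\bf Theorem C.} \cite{Sz75,FK78,Va59} {\em For any $r\ge1$, $k\ge2$, and $\varepsilon>0$, there is $c_0=c_0(r,k,\varepsilon)>0$ with the following property. If $n$ is large enough and $L\subseteq\{0,\ldots,n-1\}^r$ has at least $\varepsilon n^r$ elements, then there are at least $c_0n^{r+1}$ pairs $(a,q)\in\Z^r\times\Z$ with $q\ge1$ and $a+q\{0,\ldots,k-1\}^r\subseteq L$.}

\section{Loose replicas}

From now on, $b$, $d$, $k$, and $\kappa$ are fixed.

A {\em branch} is a doubly infinite word $x\in\Sigma^{\Z}$. For $l\ge0$, let $x|l$ denote the word $x(0)x(1)\cdots x(l-1)$. The negative positions serve only to avoid boundary cases. A {\em test} is a $\{0,1\}$-valued function $F(x^1,\ldots,x^d)$ of $d$ branches that depends on finitely many letters. Its {\em density} $\mu(F)$ is its expected value when all letters are uniform and independent.

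A {\em schedule} is an array of integers $s=(s_{ij})$, where $1\le i\le d$ and $0\le j<k$. It is {\em ordered} if $s_{i0}<s_{i1}<\cdots<s_{i,k-1}$ for every $i$. Let $e_{ij}$ be the array with $1$ in place $(i,j)$ and $0$ elsewhere.

Given any schedule $s$, we define random branches $x^i_u$, for $1\le i\le d$ and $u=u_0\cdots u_{k-1}\in\Sigma^k$. Every letter $x^i_u(p)$ is uniform in $\Sigma$. The letters $x^i_u(p)$ and $x^i_{u'}(p)$ are identical if $u_j=u'_j$ for all $j$ with $s_{ij}\le p$. Apart from these identifications, all letters are independent. The branches with upper index $i$ form the $i$th {\em loose replica}. If $s$ is ordered and $u,u'$ first differ in place $j$, then $x^i_u$ and $x^i_{u'}$ agree before position $s_{ij}$ and are independent from there on. For a test $F$, put
$$\Pi(F)=\prod_{u^1,\ldots,u^d\in\Sigma^k}F(x^1_{u^1},\ldots,x^d_{u^d}),\qquad \Lambda(F,s)=\E\,\Pi(F),$$
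$$\Delta_{ij}(F,s)=\Lambda(F,s+e_{ij})-\Lambda(F,s).$$

\medskip
\noindent{\bf Lemma 4.} {\em Suppose that $s$ and $s+e_{ij}$ are ordered, and let $F$ be a test.

(i) We have $\Delta_{ij}(F,s)\ge0$.

(ii) If a test $G$ depends on its $i$th argument only through letters in positions smaller than $s_{ij}$, then $\Delta_{ij}(GF,s)\le\Delta_{ij}(F,s)$.}

\medskip

\noindent{\bf Proof.} Write $p=s_{ij}$. Let $\mathcal F$ be the collection of all letters of the loose replicas other than the $i$th, together with the letters of the $i$th one in positions smaller than $p$. It has the same distribution under the two schedules.

For $v\in\Sigma^j$ and $\sigma'\in\Sigma$, let $\Pi_{v\sigma'}$ be the product of those factors of $\Pi(F)$ in which $u^i$ begins with $v\sigma'$. Under either schedule, the branches $x^i_u$ occurring in these factors have a common letter in position $p$. Let $g_v(\sigma)$ be the conditional expectation of $\Pi_{v\sigma'}$, given $\mathcal F$ and given that this letter is $\sigma$. It depends neither on $\sigma'$ nor on which of the two schedules is used.

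Beyond position $p$, the letters belonging to different words $v\sigma'$ are independent. In position $p$, they are independent under $s$. Under $s+e_{ij}$, there is just one letter in position $p$ for each $v$, and these letters are independent. Let a bar denote the average over $\sigma\in\Sigma$. The conditional expectations of $\Pi(F)$ given $\mathcal F$, under $s$ and under $s+e_{ij}$, are therefore
\begin{equation}\label{AB}
A=\prod_{v\in\Sigma^j}\bigl(\overline{g_v}\bigr)^b\qquad\mbox{and}\qquad B=\prod_{v\in\Sigma^j}\overline{g_v^{\,b}},
\end{equation}
respectively. By convexity, $B\ge A$. Since $\Delta_{ij}(F,s)=\E(B-A)$, this proves (i).

In (ii), we have $\Pi(GF)=\Pi(G)\Pi(F)$, and $\Pi(G)$ is determined by $\mathcal F$. Hence $\Delta_{ij}(GF,s)=\E[\Pi(G)(B-A)]\le\E(B-A)$. $\Box$

\medskip

The next lemma rests on the usual count of complete $d$-partite subhypergraphs of a dense hypergraph, going back to Erd\H os \cite{Er64}.

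\medskip
\noindent{\bf Lemma 5.} {\em If $s$ is ordered, then $\Lambda(F,s)\ge\mu(F)^{b^{kd}}$.}

\medskip

\noindent{\bf Proof.} Decrease the entries of $s$ by unit steps, keeping the schedule ordered, until they are all smaller than every position on which $F$ depends. By Lemma 4(i), this does not increase $\Lambda(F,s)$. So we may assume that the branches $x^i_u$ are independent.

Condition on all branches whose upper index is not $d$. The conditional expectation of $\Pi(F)$ is then the $b^k$th power of the conditional expectation of the product of those factors in which $u^d$ has one fixed value. By Jensen's inequality, $\E\,\Pi(F)$ is at least the $b^k$th power of the expectation of this smaller product. Repeating the step for the indices $d-1,\ldots,1$ leaves a single factor, whose expectation is $\mu(F)$. $\Box$

\medskip

Let $s$ be ordered, and let $\mathcal E_{ij}$ be the event that $x^i_u(s_{ij})=u_j$ for every $u\in\Sigma^k$. This event prescribes $b^{j+1}$ independent letters, and different events concern different letters. Thus, the intersection $\mathcal E$ of all the events $\mathcal E_{ij}$ has a probability $\rho>0$ that depends only on $b$, $d$, and $k$. On $\mathcal E$, the branches separate exactly where the schedule tells them to. Put
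$$\Lambda^*(F,s)=\E[\Pi(F)\mid\mathcal E].$$

\medskip
\noindent{\bf Lemma 6.} {\em If $s$ and all the schedules $s+e_{ij}$ are ordered, then
$$\Lambda^*(F,s)\ge\Lambda(F,s)-\frac{4b}{\rho}\sum_{i,j}\Delta_{ij}(F,s).$$}

\noindent{\bf Proof.} Fix $(i,j)$, and keep the notation of the proof of Lemma 4. Under the schedule $s$, the conditional expectation of $\Pi(F)$, given $\mathcal F$ and $\mathcal E_{ij}$, is
$$A^*=\prod_{v\in\Sigma^j}\prod_{\sigma\in\Sigma}g_v(\sigma).$$
We claim that, with $A$ and $B$ as in (\ref{AB}),
\begin{equation}\label{conv}
A-A^*\le4b\,(B-A).
\end{equation}
If some $\overline{g_v}$ is zero, then $A=A^*=0$ and there is nothing to prove. Otherwise, by homogeneity, we may assume that $\overline{g_v}=1$ for all $v$, so that $A=1$. Let $y_v=\sum_\sigma(g_v(\sigma)-1)^2$. We have
$$\overline{g_v^{\,b}}\ge\Bigl(\overline{g_v^{\,2}}\Bigr)^{b/2}\ge\overline{g_v^{\,2}}=1+\frac{y_v}{b},$$
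and hence $B\ge1+\sum_vy_v/b$. On the other hand, $\prod_\sigma g_v(\sigma)\ge\max(0,1-4y_v)$. This is trivial for $y_v\ge1/4$. For $y_v<1/4$, the inequality $\ln(1+z)\ge z-z^2$, valid for $|z|\le1/2$, shows that the product is at least $e^{-y_v}\ge1-y_v$. Consequently $A^*\ge1-4\sum_vy_v$, and (\ref{conv}) follows.

Now impose the events $\mathcal E_{ij}$ one at a time, in the lexicographic order of the pairs $(i,j)$. Let $\mathcal C$ be the intersection of the events that precede $\mathcal E_{ij}$. It is determined by $\mathcal F$ and has probability at least $\rho$, while $\mathcal E_{ij}$ is independent of $\mathcal F$. Using (\ref{conv}) and $B\ge A$, we get
$$\E[\Pi(F)\mid\mathcal C]-\E[\Pi(F)\mid\mathcal C\cap\mathcal E_{ij}]=\E[A-A^*\mid\mathcal C]\le\frac{4b}{\rho}\,\E(B-A)=\frac{4b}{\rho}\,\Delta_{ij}(F,s).$$
Summing over all pairs $(i,j)$ proves the lemma. $\Box$

\section{Moving the splits---Proof of Theorem 3}

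Let $H$ be a set of aligned tuples in $T_n^d$. For $l\in\Z^r$, define a test $f_l$ by setting $f_l(x^1,\ldots,x^d)=1$ if and only if
$$l\in\{0,\ldots,n-1\}^r\quad\mbox{and}\quad(x^1|l_{\kappa(1)},\ldots,x^d|l_{\kappa(d)})\in H.$$
It depends on $x^i$ only through letters in positions smaller than $l_{\kappa(i)}$. Choose $(a,q)$ at random, as in Theorem 3.

For the induction, we have to allow bounded perturbations of the progressions. A {\em pattern} is a finite set $P$ of pairs $(\beta,h)$ with $\beta\in\{0,\ldots,k-1\}^r$ and $h\in\Z^r$. Its {\em support} is the set of vectors $\beta$ that occur in it. An {\em offset} is an integer array $t=(t_{ij})$ of the same shape as a schedule. Together with $(a,q)$, they determine a test and a schedule,
$$F_P=\prod_{(\beta,h)\in P}f_{a+q\beta+h}\qquad\mbox{and}\qquad s(t)_{ij}=a_{\kappa(i)}+jq+t_{ij}.$$
We write
$$\lambda(P,t)=\E_{a,q}\,\Lambda(F_P,s(t)).$$

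Patterns and offsets are kept fixed as $n\to\infty$. The terms $o(1)$ below may depend on them, but are uniform in $H$. For any fixed $t$, the schedule $s(t)$ is ordered for all but a bounded number of values of $q$, and these values contribute $O(1/n)$ to $\lambda$. So Lemma 4(i) gives
\begin{equation}\label{mono}
\lambda(P,t)\le\lambda(P,t')+o(1)\qquad\mbox{whenever $t\le t'$ entrywise.}
\end{equation}

Call $t$ {\em admissible} for $P$ if
$$t_{ij}\ge h_{\kappa(i)}\qquad\mbox{whenever $(\beta,h)\in P$ and $\beta_{\kappa(i)}=j$.}$$
In words, no split comes earlier than the tested levels that lie near it. Some such condition is needed in the next lemma, as one sees by letting $H$ consist of the words that end in $0$.

\medskip
\noindent{\bf Lemma 7.} {\em If $t$ and $t'$ are admissible for $P$, then $\lambda(P,t)-\lambda(P,t')=o(1)$.}

\medskip

\noindent{\bf Proof.} We use induction on the size of the support of $P$. If $P$ is empty, then $\lambda(P,t)=1$ for all $t$. Let $P$ be nonempty, and assume the lemma for all patterns with smaller support.

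Increasing an entry of an offset preserves admissibility, and two offsets can be raised to their entrywise maximum by unit steps. By (\ref{mono}), it is therefore enough to show that
$$D:=\lambda(P,t+e_{ij})-\lambda(P,t)\le o(1)$$
for every admissible $t$ and every pair $(i,j)$. Call the pair $(i,j)$ {\em late} if $j\ge\beta_{\kappa(i)}$ for some $\beta$ in the support of $P$, and {\em early} otherwise. Admissibility restricts only the entries at late pairs.

\smallskip

{\em Case 1: $(i,j)$ is late.} Choose $\beta$ in the support with $\beta_{\kappa(i)}\le j$. Let $P_0$ consist of the elements of $P$ whose first entry is $\beta$, and let $P_1=P\setminus P_0$. For every $(\beta,h)\in P_0$, we have
$$a_{\kappa(i)}+q\beta_{\kappa(i)}+h_{\kappa(i)}\le s(t)_{ij}.$$
If $\beta_{\kappa(i)}=j$, this is the admissibility of $t$. If $\beta_{\kappa(i)}<j$, it holds for all but a bounded number of values of $q$. Thus, Lemma 4(ii) applies with $G=F_{P_0}$ and $F=F_{P_1}$, and yields
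$$D\le\lambda(P_1,t+e_{ij})-\lambda(P_1,t)+o(1).$$
Both offsets are admissible for $P_1$, so the right-hand side is $o(1)$ by the induction hypothesis.

\smallskip

It follows from Case 1 that two admissible offsets which agree at all early pairs give the same value of $\lambda(P,\cdot)$, up to $o(1)$. If $t',t''$ are admissible and $t'\le t''$ at all early pairs, then $\max(t',t'')$ agrees with $t''$ at all early pairs. Combining this with (\ref{mono}), we obtain
\begin{equation}\label{early}
\lambda(P,t')\le\lambda(P,t'')+o(1)\qquad\mbox{for all such $t'$ and $t''$.}
\end{equation}

{\em Case 2: $(i,j)$ is early.} Choose any $\beta$ in the support of $P$, and define $P_0$ and $P_1$ as before. For $m\in\Z$, consider the substitution
$$(a,q)\longmapsto(a-m\beta,\ q+m).$$
It stretches the progressions while keeping the point $a+q\beta$ fixed. Its effect is to replace a pattern $Q$ and an offset $\tau$ by
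$$Q^m=\{(\gamma,\ h+m(\gamma-\beta)):(\gamma,h)\in Q\}\quad\mbox{and}\quad\tau^m_{i'j'}=\tau_{i'j'}+m(j'-\beta_{\kappa(i')}).$$
For fixed $m$, the substitution changes the average of any $[0,1]$-valued function of $(a,q)$ by $O(1/n)$. Hence, for every $Q$ and $\tau$,
\begin{equation}\label{shift}
\lambda(Q^m,\tau)=\lambda(Q,\tau^{-m})+o(1).
\end{equation}
Note that $(Q^m)^{m'}=Q^{m+m'}$, that $Q^m$ has the same support as $Q$, and that $P_0^m=P_0$.

Fix an integer $W\ge2$. Let $\tau$ agree with $t$ at the early pairs, and let its entries at the late pairs be so large that $\tau^z$ is admissible for $P^m$ whenever $|m|,|z|\le W$. Every early pair $(i',j')$ satisfies $j'<\beta_{\kappa(i')}$. So, for $1\le m\le W$, we have $\tau^{m}\le t$ and $\tau^{-m}\ge t+e_{ij}$ at all early pairs. By (\ref{early}) and (\ref{shift}),
\begin{equation}\label{sandwich}
D\le\lambda(P,\tau^{-m})-\lambda(P,\tau^m)+o(1)=\lambda(P^m,\tau)-\lambda(P^{-m},\tau)+o(1).
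\end{equation}

The last expression involves only the offset $\tau$, so we can compare its terms on a single probability space. Choose $(a,q)$ at random, and then choose loose replicas with schedule $s(\tau)$. Define the random variables
$$\Phi=\Pi(F_{P_0}),\qquad\Psi_m=\Pi(F_{P_1^m}),\qquad Z_z=\sum_{1\le|m|\le W}\frac{\Psi_{z+m}}{m}\qquad(m,z\in\Z).$$
The variables $\Phi$ and $\Psi_m$ take the values $0$ and $1$, and $\lambda(P^m,\tau)=\E(\Phi\Psi_m)$. Divide (\ref{sandwich}) by $m$ and sum over $1\le m\le W$. By the Cauchy--Schwarz inequality, we get
\begin{equation}\label{CS}
D\sum_{m=1}^W\frac1m\le\E(\Phi Z_0)+o(1)\le\bigl(\E Z_0^2\bigr)^{1/2}+o(1).
\end{equation}

Next we show that the sequence $(\Psi_m)$ has almost stationary correlations. Let $|m|,|m'|\le W$ and $1\le z\le W$. The pattern $Q=P_1^m\cup P_1^{m'}$ has smaller support than $P$, and both $\tau$ and $\tau^{-z}$ are admissible for it. By (\ref{shift}) and the induction hypothesis,
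\begin{align*}
\E(\Psi_{z+m}\Psi_{z+m'})&=\lambda(Q^z,\tau)=\lambda(Q,\tau^{-z})+o(1)\\
&=\lambda(Q,\tau)+o(1)=\E(\Psi_m\Psi_{m'})+o(1).
\end{align*}
Expanding the squares, we conclude that $\E Z_z^2=\E Z_0^2+o(1)$ for $1\le z\le W$.

Finally, recall the classical estimate
$$\Bigl|\sum_{m=1}^W\frac{\sin m\theta}{m}\Bigr|\le1+\pi\qquad\mbox{for all real $\theta$.}$$
(For $0<\theta\le\pi$, the terms with $m\le1/\theta$ contribute at most $1$. By partial summation, the others contribute at most $\theta/\sin(\theta/2)\le\pi$.) By Parseval's identity, convolution with the kernel $1/m$, truncated to $1\le|m|\le W$, therefore has norm at most $2(1+\pi)<9$ on $\ell^2(\Z)$. The sums $Z_1,\ldots,Z_W$ involve only the $3W$ variables $\Psi_m$ with $1-W\le m\le2W$. Thus, at every point of the probability space,
$$\sum_{z=1}^WZ_z^2\le81\sum_{m=1-W}^{2W}\Psi_m^2\le243\,W.$$
Taking expectations gives $\E Z_0^2\le243+o(1)$, and (\ref{CS}) yields
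$$D\le\frac{16}{\ln W}+o(1).$$
Since $D$ does not depend on $W$, and $W$ was arbitrary, we have $D\le o(1)$. $\Box$

\medskip

\noindent{\bf Proof of Theorem 3.} Let $P$ consist of the pairs $(\beta,0)$ for all $\beta\in\{0,\ldots,k-1\}^r$, and let $s=s(0)$, so that $s_{ij}=a_{\kappa(i)}+jq$.

We first identify the probability that we have to estimate. If one of the progressions reaches $n$, then $F_P$ vanishes identically. Otherwise, condition on the event $\mathcal E$. For $v\in\Sigma^j$ with $0\le j<k$, put $\varphi_i(v)=x^i_u|s_{ij}$, where $u\in\Sigma^k$ is any word beginning with $v$. This does not depend on the choice of $u$, and the event $\mathcal E$ guarantees that $\varphi_i(v\sigma)$ begins with $\varphi_i(v)\sigma$. The letters not prescribed by $\mathcal E$ remain uniform and independent. So the images $S_i$ of the maps $\varphi_i$ are independent, uniformly distributed replicas with the required signatures. Moreover, $\Pi(F_P)=1$ if and only if all aligned tuples in $S_1\times\cdots\times S_d$ belong to $H$. The probability in Theorem 3 is therefore $\E_{a,q}\,\Lambda^*(F_P,s)$.

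The offsets $0$ and $e_{ij}$ are admissible for $P$, so Lemma 7 gives $\E_{a,q}\,\Delta_{ij}(F_P,s)=o(1)$ for every $(i,j)$. Lemma 6 applies whenever $q\ge2$. Together with Lemma 5 and Jensen's inequality, it shows that
\begin{equation}\label{final}
\E_{a,q}\,\Lambda^*(F_P,s)\ge\E_{a,q}\,\Lambda(F_P,s)-o(1)\ge\bigl(\E_{a,q}\,\mu(F_P)\bigr)^{b^{kd}}-o(1).
\end{equation}

It remains to consider a single random branch in each tree. Let $x^1,\ldots,x^d$ be uniform and independent, and put
$$L=\{l\in\Z^r:f_l(x^1,\ldots,x^d)=1\}\subseteq\{0,\ldots,n-1\}^r.$$
Then $\E|L|=w(H)\ge\delta n^r$, so $|L|\ge\delta n^r/2$ with probability at least $\delta/2$. The quantity $\E_{a,q}\,\mu(F_P)$ is the probability that $a+q\{0,\ldots,k-1\}^r\subseteq L$. Every pair counted in Theorem C is among the $n^{r+1}$ possible values of $(a,q)$. Hence, for large $n$,
$$\E_{a,q}\,\mu(F_P)\ge c_1:=\frac\delta2\,\min_{1\le r'\le d}c_0(r',k,\delta/2).$$
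By (\ref{final}), the theorem holds with $c=\frac12c_1^{b^{kd}}$. $\Box$

\section{Concluding remarks}

In the density Halpern--L\"auchli theorem, the trees may have different branching numbers $b_1,\ldots,b_d$. Theorems 1 and 2 remain true in this generality, with the weight of a tuple defined as $\prod_ib_i^{-|x_i|}$. To see this, put $b=b_1\cdots b_d$. Choose maps $\pi_i$ from $\Sigma$ onto the $i$th alphabet, with fibers of equal size, and choose right inverses $\iota_i$ for them. Let all these maps act on words letter by letter. The preimage of $H$ under $(\pi_1,\ldots,\pi_d)$ has the same weight as $H$. If $\varphi_i$ defines a replica in the $b$-ary tree, then $\pi_i\circ\varphi_i\circ\iota_i$ defines a replica in the $b_i$-ary tree, with the same signature.

\medskip

In any coloring with a fixed number of colors, some color class has a fixed fraction of the total weight. So Theorem 1 implies a common generalization of van der Waerden's theorem and the finite Halpern--L\"auchli theorem: for large $n$, every such coloring of $T_n^{\otimes d}$ admits a monochromatic level product of arithmetic replicas of $T_k$.

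\medskip

Here is the example promised in the Introduction. Put each element of $T_n\otimes T_n$ into $H$ independently with probability $1/2$. The weight of $H$ has mean $n/2$ and variance less than $1$, so it is at least $n/3$ with probability tending to $1$. A replica of $T_k$ is determined by its $m=b^{k-1}$ leaves, so there are at most $nb^{2nm}$ pairs of replicas with a common signature. The level product of a given pair lies in $H$ with probability at most $2^{-m^2}$. If $m\ge3n\log_2b$, the expected number of such level products in $H$ tends to zero. Thus, for $d=2$, the depth that can be guaranteed is at most $\log_bn+O(1)$, in contrast with the linear bound of \cite{PST12} for $d=1$.

\medskip

We have not tried to obtain good bounds on $n$. In each round of the induction in Lemma 7, the parameter $W$ is exponential in the reciprocal of the error allowed, which is probably wasteful.

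\medskip

For a single tree, the linear bound of \cite{PST12} can be combined with the polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{BL96}. It yields replicas with signatures of the form $\{a+p_j(q):0\le j<k\}$, $q\ge1$, for any distinct integer polynomials $p_j$ without constant term. We do not know whether the same is true for level products. Our proof uses the fact that the substitution in Case 2 moves all levels by bounded amounts, and this fails for polynomials of higher degree.

\end{document}
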